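\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathabx,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubsetneq}
\newcommand{\orth}{\mathrel{\bot}}
\newcommand{\transverse}{\pitchfork}
\newcommand{\dist}{\mathsf d}
\newcommand{\hdist}{\hat{\mathsf d}}
\newcommand{\gate}{\mathfrak g}
\newcommand{\fgate}{\mathfrak f}
\newcommand{\frS}{\mathfrak S}
\newcommand{\Sql}{\mathfrak S_{ql}}
\newcommand{\CC}{\mathcal C}
\newcommand{\reals}{\mathbb R}
\newcommand{\wlim}{\lim\nolimits_\omega}
\DeclareMathOperator{\hull}{hull}

\title[Coarsely embedded products of trees]{A short proof of the Hagen--Sisto theorem on coarsely embedded products of trees}
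\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hagen and Sisto showed that a coarse embedding of a product of $k$ trivalent trees into a standard hierarchically hyperbolic space gives rise to a standard $k$--flat in an asymptotic cone of the space obtained by coning off the quasilines. We give a short proof of their theorem, with no induction on $k$. A random box keeps its opposite faces linearly far apart, and the argument behind Besicovitch's cube inequality then finds all $k$ directions of the flat at once.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The dimension of quasiflats obstructs quasi-isometric embeddings but, as horospheres show, not coarse ones. More can be said when every factor of the source grows exponentially. For example, a product of two bushy trees does not coarsely embed in a hyperbolic group \cite{HumeSisto}, and rank is monotone under coarse embeddings between symmetric spaces and Euclidean buildings without Euclidean factors \cite{Bensaid}. For hierarchically hyperbolic spaces (HHSs), Hagen and Sisto proved the theorem below. Here $T_3$ is the trivalent tree, $T_3^k$ carries the $\ell^1$ metric $d$, and $\hat f$ is $f$ regarded as a map to the factored space $\hat X$. The other terms are recalled in Section~\ref{sec:prelim}.

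\begin{thmi}[{\cite[Theorem 3.1]{HS}}]\label{thm:main}
Suppose that $f:T_3^k\to X$ is a coarse embedding into a standard HHS $(X,\frS)$, where $k\geq0$. One can find boxes $C_n\subseteq T_3^k$, each a product of $k$ geodesic segments, an asymptotic cone $\hat{\mathbf X}$ of $\hat X$ with scaling sequence $(r_n)$, and a standard $k$--flat $\mathbf F\subseteq\hat{\mathbf X}$ with gate $\gate$, with the following property. For suitable basepoints, the ultralimit $\mathbf C$ of the spaces $(C_n,d/r_n)$ is isometric to $(\reals^k,\ell^1)$, the maps $\hat f|_{C_n}$ have an ultralimit $\hat{\mathbf f}:\mathbf C\to\hat{\mathbf X}$, and
\[\gate\circ\hat{\mathbf f}:\mathbf C\to\mathbf F\]
is a bilipschitz homeomorphism.
\end{thmi}

Its principal consequence is a bound on $k$.

\begin{cori}[{\cite[Corollary 7]{HS}}]\label{cor:rank}
If $T_3^k$ coarsely embeds in a standard HHS $(X,\frS)$, then there are $k$ pairwise orthogonal domains $U\in\frS$ with $\CC U$ bushy.
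\end{cori}

In a mapping class group, the bushy domains are the connected subsurfaces of complexity at least $1$. This is how it is shown in \cite{HS} that, in genus $g\geq2$ with $p$ punctures, a coarsely embedded $F_2^k$ has $k\leq\lfloor(3g+p-2)/2\rfloor$. We refer to \cite[Section 3]{HS} for this and the other applications.

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}. We take definitions from \cite{HS}, but none of its results. We use the foundational facts about HHSs listed in Section~\ref{sec:prelim}, together with Rademacher's theorem, the area formula and the Poincar\'e--Miranda theorem. The last three enter only in Lemma~\ref{lem:cube}.

\subsection{Outline of paper and proofs}
After the background in Section~\ref{sec:prelim}, we reduce Theorem~\ref{thm:main} in Section~\ref{sec:main} to two independent propositions. These are proved in Sections~\ref{sec:counting} and~\ref{sec:flats}.

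As in \cite{HS}, we first count and then differentiate. In \cite{HS} the flat is built one dimension at a time. At each stage, counting supplies a direction in which to thicken the current flat. The coarea formula, local homology and the theory of continua of finite length then supply a rectifiable arc in a fibre of the gate map, and a degree argument at a point of this arc raises the rank of a Jacobian by one.

Our main observation is that the induction, and with it the analysis of fibres, can be dropped. Choose all $k$ sides of a box of size $n$ independently at random. Two given vertices on opposite faces are exponentially unlikely to land $\epsilon n$--close in $\hat X$, and there are only polynomially many such pairs. So some box keeps its opposite faces $\epsilon n$ apart, and nothing more about $f$ is needed.

Indeed, after rescaling, any two points on opposite faces are distinguished by a Lipschitz function that records position along a hierarchy path in a single domain. By compactness, finitely many such functions suffice, and then some $k$ of them have independent derivatives at some point. We zoom in at that point. A lemma about four points shows both that the $k$ domains are orthogonal and that the flat they span is visible at the new scale.

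The count is also shorter. We obtain the chains of points to be counted by applying gate maps to a shortest chain in $\hat X$ (Lemma~\ref{lem:chain}). This replaces the construction in \cite[Lemma 4.6]{HS}, and a convergent series replaces the enumeration of partitions.

Several ideas come from earlier work. Comparing the growth of a tree with that of the target is the method of \cite{HumeSisto} and \cite{HS}. Counting chains that move in one quasiline at a time is the idea of \cite[Section 4]{HS}, and Lemma~\ref{lem:linear} is \cite[Lemma 4.8]{HS} with a condensed version of the same proof. Genevois makes a similar count for cone-offs of graphs in \cite[Section 2]{Genevois}. Passing to a domain of least level and blowing up at a point of differentiability are techniques from \cite[Section 13]{HHS_I}; see also \cite{BehrstockMinsky}. Lemma~\ref{lem:cube} adapts the usual proof of Besicovitch's inequality \cite{Besicovitch}, \cite[Section 5.6]{BBI}. Lemma~\ref{lem:four} is a form of the criterion used to bound coarse median rank in \cite{Bowditch}, and a similar configuration appears in the proof of \cite[Corollary 5.12]{HS}.

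\section{Preliminaries}\label{sec:prelim}

\subsection{Distance formula, hulls, product regions}
Let $(Y,\frS)$ be an HHS \cite[Definition 1.1]{HHS_II}, with metric $\dist$. We replace each of the bounded sets $\pi_W(x),\rho^V_W\subseteq\CC W$ by one of its points, and write $[x,y]_W$ for a geodesic from $\pi_W(x)$ to $\pi_W(y)$. A constant is \emph{uniform} if it depends only on $(Y,\frS)$. We write $p\approx q$ if two points, or two numbers, are uniformly close. We write $A\preceq B$ if $A\leq cB+c$ for a uniform $c$, and $A\asymp B$ if $A\preceq B\preceq A$.

Recall that $Y$ is a quasigeodesic space, that $\nest$--chains have bounded length, and that there is a $\nest$--maximal domain. Fix a uniform $E\geq1$ such that triangles in each $\CC W$ are $E$--slim, each $\pi_W$ is $(E,E)$--coarsely Lipschitz, and the first two of the following facts hold. All six are from \cite{HHS_II}.

\begin{enumerate}[label=(H\arabic*),leftmargin=*]
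\item\label{H:bgi} \emph{Consistency and bounded geodesic image} (Definition 1.1). If $V\propnest U$ or $V\transverse U$, and $[x,y]_U$ is at distance more than $E$ from $\rho^V_U$, then $\dist_V(x,y)\leq E$.

\item\label{H:links} \emph{Large links} (Definition 1.1). Given $U,x,y$, there is a set of at most $E\dist_U(x,y)+E$ domains properly nested in $U$ such that every $W\propnest U$ with $\dist_W(x,y)\geq E$ is nested in one of them.

\item\label{H:df} \emph{Distance formula} (Theorem 4.5). Let $[A]_s$ be $A$ if $A\geq s$, and $0$ otherwise. For every sufficiently large $s$ we have $\dist(x,y)\asymp\sum_W[\dist_W(x,y)]_s$, with constants depending also on $s$. In particular, two points are close if all their projections are close.

\item\label{H:path} \emph{Hierarchy paths} (Theorem 4.4). Any $a,b\in Y$ are joined by a uniform quasigeodesic $\gamma:\{0,\dots,\ell\}\to Y$ whose projection to each $\CC W$ stays uniformly close to $[a,b]_W$.

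\item\label{H:hull} \emph{Gates to hulls} (Lemmas 5.5 and 6.2). For every finite nonempty $S\subseteq Y$ and $y\in Y$ there is $\gate_S(y)\in Y$ whose projection to each $\CC W$ is uniformly close to a point of $\bigcup_{a,b\in S}[a,b]_W$ nearest to $\pi_W(y)$. The constant does not depend on $|S|$.

The \emph{coarse median} is $\mu(a,b,y)=\gate_{\{a,b\}}(y)$. The \emph{hierarchy interval} $\hull(a,b)$ is the set of $y$ with $\mu(a,b,y)\approx y$.

\item\label{H:product} \emph{Product regions} (Section 5). Let $P_U$ be the set of $x$ with $\pi_W(x)\approx\rho^U_W$ whenever $U\propnest W$ or $U\transverse W$. For $p\in P_U$, let $F_U^p$ be the set of $x\in P_U$ with $\pi_W(x)\approx\pi_W(p)$ whenever $W\orth U$.

If $U_1,\dots,U_k$ are pairwise orthogonal and $o\in Y$, then gating $o$ to each $P_{U_i}$ in turn gives $p\in\bigcap_iP_{U_i}$ with $\pi_W(p)\approx\pi_W(o)$ for all $W$ orthogonal to every $U_i$. For any $p\in\bigcap_iP_{U_i}$ there is a map $\Phi:Y^k\to Y$ with
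\[\pi_W\Phi(x_1,\dots,x_k)\approx\begin{cases}\pi_W(x_i)&\text{if }W\nest U_i,\\ \pi_W(p)&\text{if $W$ is nested in no $U_i$.}\end{cases}\]
On $\prod_iF^p_{U_i}$ this is the standard product embedding. For $k=1$ it is the gate $\fgate_U^p:Y\to F_U^p$.
\end{enumerate}
As usual, the sets $\hull(a,b)$, $P_U$ and $F_U^p$ are defined using fixed, sufficiently large uniform constants.

Fix a sufficiently large threshold $\tau\geq E$, and put
\[\sigma_U(x,y)=\sum_{W\nest U}[\dist_W(x,y)]_\tau .\]
By \ref{H:df} and \ref{H:product} we have $\sigma_U(x,y)\asymp\dist(\fgate^p_U(x),\fgate^p_U(y))$, so raising the threshold changes $\sigma_U$ only up to $\asymp$. Hence, for uniform $c$,
\begin{equation}\label{eq:compare}
\dist_W(x',y')\leq\dist_W(x,y)+c\ \text{ for all }W\nest U\quad\Longrightarrow\quad\sigma_U(x',y')\preceq\sigma_U(x,y).
\end{equation}
For the maximal domain, the conclusion reads $\dist(x',y')\preceq\dist(x,y)$. In particular, $\mu(a,b,\cdot)$ is uniformly coarsely Lipschitz. From \ref{H:links} we get, with $\sup\emptyset=0$,
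\begin{equation}\label{eq:links}
\sigma_U(x,y)\leq\dist_U(x,y)+\big(E\dist_U(x,y)+E\big)\sup_{V\propnest U}\sigma_V(x,y).
\end{equation}

Finally, for $a,b\in Y$ and $w\in\CC W$, consider the Gromov product
\[\theta^W_{a,b}(w)=\tfrac12\big(\dist_W(a,w)+\dist_W(a,b)-\dist_W(w,b)\big)\in[0,\dist_W(a,b)].\]
For $x\in Y$ we abbreviate $\theta^W_{a,b}(\pi_W(x))$ to $\theta^W_{a,b}(x)$. The function $\theta^W_{a,b}$ is $1$--Lipschitz on $\CC W$, and tree approximation gives two further properties. First, a point of $[a,b]_W$ nearest to $w$ lies at distance $\approx\theta^W_{a,b}(w)$ from $\pi_W(a)$. Second, along any geodesic, $\theta^W_{a,b}$ stays uniformly close to the interval between its values at the endpoints.

\subsection{Standard HHSs}
A hyperbolic space is \emph{$E_0$--bushy} if from each point there issue three $(1,E_0)$--quasigeodesic rays whose endpoints have pairwise Gromov products at most $E_0$ at that point.

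\begin{defn}[{\cite[Definition 2.3]{HS}}]
An HHS $(X,\frS)$ is \emph{standard} if $X$ has bounded geometry and, for some $E_0$, all the projections are $E_0$--coarsely surjective and each $U\in\frS$ is of one of three types:
\begin{itemize}
\item $\CC U$ has diameter at most $E_0$;
\item $\CC U$ is $E_0$--bushy;
\item $U$ is $\nest$--minimal and $\CC U$ is $(E_0,E_0)$--quasi-isometric to a line or a ray.
\end{itemize}
The set of domains of the third type is denoted $\Sql$.
\end{defn}

The \emph{factored space} $\hat X$ is the set $X$ with the following metric. A step from $x$ to $y$ costs $\min\{1,\dist(x,y)\}$ if $x,y$ lie in a common $F_U^p$ with $U\in\Sql$, and costs $\dist(x,y)$ otherwise. Then $\hdist(x,y)$ is the infimal cost of a chain of steps from $x$ to $y$. By \cite[Proposition 2.4]{HHS_III}, $(\hat X,\frS-\Sql)$ is an HHS, with the projections and relations inherited from $X$.

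\subsection{Standard flats and gates}
We recall the definitions of \cite[Section 2.3]{HS}. They are made there for $\hat X$, but apply to any HHS $(Y,\frS)$. Fix a nonprincipal ultrafilter $\omega$. For sequences of nonnegative numbers, $A_n\ll B_n$ means $\wlim A_n/B_n=0$, and $A_n=O(B_n)$ means $\wlim A_n/B_n<\infty$.

\begin{defn}[Hierarchy box]
Take pairwise orthogonal domains $U_1,\dots,U_k$, a point $p\in\bigcap_iP_{U_i}$, and points $a_i,b_i\in F^p_{U_i}$. These determine the \emph{hierarchy box} $H=\Phi\big(\prod_i\hull(a_i,b_i)\big)$. Fixing the $i$th argument to be $a_i$ or $b_i$ gives a \emph{face} of $H$. We call $a=\Phi(a_1,\dots,a_k)$ and $b=\Phi(b_1,\dots,b_k)$ the \emph{corners} of $H$.
\end{defn}

\begin{defn}[Standard flat]
Let $\mathbf Y$ be the asymptotic cone of $Y$ with basepoints $o_n$ and scaling sequence $r_n\to\infty$. A \emph{standard $k$--flat} is the ultralimit $\mathbf F\subseteq\mathbf Y$ of hierarchy boxes $H_n$, with data $(U_i^n,a_i^n,b_i^n)_{i\leq k}$, such that:
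\begin{enumerate}[label=(V\arabic*),leftmargin=*]
\item\label{V:long} $\dist(a_i^n,b_i^n)\gg r_n$ for each $i$;
\item\label{V:thin} $\sup_{V\propnest U_i^n}\sigma_V(a_i^n,b_i^n)\ll r_n$ for each $i$;
\item\label{V:faces} the distance from $o_n$ to the union of the faces of $H_n$ is $\gg r_n$;
\item\label{V:near} $\dist(o_n,H_n)=O(r_n)$.
\end{enumerate}
Let $\boldsymbol\mu$ be the ultralimit of $\mu$. The \emph{gate} $\gate:\mathbf Y\to\mathbf F$ is the unique map with $\boldsymbol\mu(\mathbf x,\gate(\mathbf x),\mathbf y)=\gate(\mathbf x)$ for all $\mathbf x\in\mathbf Y$ and $\mathbf y\in\mathbf F$.
\end{defn}

\begin{remark}\label{rem:gate}
Let $H$ be a hierarchy box with corners $a,b$, and let $x\in Y$. Comparing projections shows that
\[\mu(a,b,x)\approx\Phi\big(\mu(a_1,b_1,x),\dots,\mu(a_k,b_k,x)\big)\in H.\]
If $y\in H$, then each $\pi_W(y)$ is uniformly close to $[a,b]_W$, so $[x,y]_W$ passes uniformly close to $\pi_W\mu(a,b,x)$. Thus $\mu(x,\mu(a,b,x),y)\approx\mu(a,b,x)$. It follows that the gate to a standard flat is the ultralimit of the maps $\mu(a^n,b^n,\cdot)$, where $a^n,b^n$ are the corners of $H_n$. In particular, it is Lipschitz.
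\end{remark}

\section{Main theorem and consequences}\label{sec:main}

Call a map from $[0,n]^k$ to a metric space \emph{$\epsilon$--wide} if any two points on opposite faces of the cube have images at distance at least $\epsilon n$. We identify a product of $k$ geodesic segments of length $n$ in $T_3^k$ with $[0,n]^k$. Theorem~\ref{thm:main} splits into the following two statements, in which $k\geq1$.

\begin{prop}\label{prop:wide}
Let $f:T_3^k\to X$ be a coarse embedding into a standard HHS. There is $\epsilon>0$ such that, for all large $n$, the map $\hat f:T_3^k\to\hat X$ is $\epsilon$--wide on some product $C_n$ of $k$ geodesic segments of length $n$.
\end{prop}

\begin{prop}\label{prop:flat}
Let $(Y,\frS)$ be any HHS and let $L,\epsilon>0$. For all large $n$, let $\phi_n:[0,n]^k\to Y$ be $(L,L)$--coarsely Lipschitz and $\epsilon$--wide. Then there are $z\in(0,1)^k$ and $r_n\to\infty$, with $r_n\ll n$, for which the following holds. Let $\mathbf Y$ be the asymptotic cone with basepoints $\phi_n(nz)$ and scaling sequence $(r_n)$, and define
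\[\boldsymbol\phi:\reals^k\to\mathbf Y,\qquad\boldsymbol\phi(v)=\wlim\phi_n(nz+r_nv).\]
Then $\mathbf Y$ contains a standard $k$--flat $\mathbf F$, with gate $\gate$, such that $\gate\circ\boldsymbol\phi:\reals^k\to\mathbf F$ is a bilipschitz homeomorphism.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k=0$, both $\mathbf C$ and $\mathbf F$ are points. Let $k\geq1$. Since $T_3^k$ is geodesic and $\hdist\leq\dist$, the map $\hat f$ is coarsely Lipschitz. Take the boxes $C_n$ from Proposition~\ref{prop:wide}, and apply Proposition~\ref{prop:flat} to $(\hat X,\frS-\Sql)$ with $\phi_n=\hat f|_{C_n}$. Base $C_n$ at $nz$. Since $z$ is interior and $r_n\ll n$, the map $v\mapsto\wlim(nz+r_nv)$ is an isometry from $(\reals^k,\ell^1)$ onto $\mathbf C$, and it identifies $\hat{\mathbf f}$ with $\boldsymbol\phi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
The flat $\mathbf F$ comes with pairwise orthogonal domains $U_1^n,\dots,U_k^n\in\frS-\Sql$. By \ref{V:long}, \ref{V:thin} and \eqref{eq:links}, we have $\wlim\dist_{U_i^n}(a_i^n,b_i^n)=\infty$. So, for $\omega$--almost every $n$, each $\CC U_i^n$ has diameter greater than $E_0$ and is therefore bushy.
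\end{proof}

\section{Counting}\label{sec:counting}

In this section we prove Proposition~\ref{prop:wide}. By the distance formula in $\hat X$, the statement is unaffected by passing to a net in $X$. Using bounded geometry, we therefore assume that distinct points of $X$ are at distance at least $1$, and that the cardinality of a ball is bounded in terms of its radius.

\begin{defn}[Move]
A pair $(x,y)$ of points of $X$ is a \emph{$K$--move} if $\dist_W(x,y)\leq K$ for all $W\in\frS$ with at most one exception, which must belong to $\Sql$. The \emph{length} of the move is $\dist(x,y)$.
\end{defn}

We first join any two points by a chain of moves that is efficient in $X$ and in $\hat X$ at the same time.

\begin{lem}\label{lem:chain}
There is a uniform $K$ such that any $x,y\in X$ are joined by a chain of $m\preceq\hdist(x,y)$ $K$--moves whose total length is $\preceq\dist(x,y)$.
\end{lem}

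\begin{proof}
Take a chain of steps from $x$ to $y$ of cost at most $\hdist(x,y)+1$. Each nontrivial step costs at least $1$. A step inside some $F_U^p$ with $U\in\Sql$ is a move with uniform constant, because $U$ is $\nest$--minimal. Subdivide the other steps along quasigeodesics of $X$. This gives a chain $x=x_0,\dots,x_m=y$ of $K_0$--moves, with $K_0$ uniform and $m\preceq\hdist(x,y)$.

To control the length, we remove backtracking. Using \ref{H:hull}, put
\[y_j=\gate_{\{x_0,\dots,x_j\}}(y),\qquad t_W(j)=\max_{i\leq j}\theta^W_{x,y}(x_i).\]
Let $w$ be the point of $[x,y]_W$ at distance $t_W(j)$ from $\pi_W(x)$. We claim that $\pi_W(y_j)\approx w$. On $G=\bigcup_{i,i'\leq j}[x_i,x_{i'}]_W$, the function $\theta^W_{x,y}$ exceeds $t_W(j)$ by at most a uniform constant, so every geodesic from $\pi_W(y)$ to $G$ passes uniformly close to $w$. Also, $w$ is uniformly close to $[x_0,x_i]_W\subseteq G$, where $i$ realises the maximum. This proves the claim. In particular, we may take $y_0=x$ and $y_m=y$.

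The increments $\Delta_W(j)=t_W(j)-t_W(j-1)$ satisfy, for a uniform $c$,
\begin{gather*}
0\leq\Delta_W(j)\leq\dist_W(x_{j-1},x_j),\qquad\sum_j\Delta_W(j)=\dist_W(x,y),\\
\dist_W(y_{j-1},y_j)\leq\Delta_W(j)+c.
\end{gather*}
Hence each $(y_{j-1},y_j)$ is a $(K_0+c)$--move, and
\[\sum_j[\dist_W(y_{j-1},y_j)]_{\tau+2c}\leq2[\dist_W(x,y)]_\tau .\]
Summing over $W$ and applying \ref{H:df} gives $\sum_j\dist(y_{j-1},y_j)\preceq\dist(x,y)+m\preceq\dist(x,y)$.
\end{proof}

From now on, a \emph{move} is a $K$--move for this $K$, which we may take to be at least $\tau$.

\begin{lem}\label{lem:linear}
There is a uniform $\lambda$ such that, for all $x\in X$ and $r\geq1$, at most $\lambda r$ moves $(x,y)$ have length at most $r$.
\end{lem}

\begin{proof}
If the move $(x,y)$ has no exceptional domain, then $y\approx x$, which leaves boundedly many choices for $y$. Otherwise, $\dist_U(x,y)>K$ for exactly one $U$. Let $x'$ be the first point on a hierarchy path from $x$ to $y$ with $\dist_U(x,x')\geq\tau$. All projections of $x$ and $x'$ are uniformly close, so $x'\approx x$, and there are boundedly many choices for $x'$. For each of them, \ref{H:df} bounds the number of $W$ with $\dist_W(x,x')\geq\tau$. So there are boundedly many choices for $U$.

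Fix $U$. The point $\pi_U(y)$ lies in the ball of radius $Er+E$ about $\pi_U(x)$. As $U\in\Sql$, this ball is covered by $\preceq r$ sets of uniformly bounded diameter. The set containing $\pi_U(y)$ determines every projection of $y$ up to uniform error, and so determines $y$ up to boundedly many choices.
\end{proof}

\begin{lem}\label{lem:count}
For each $\delta>0$ there is $Z\geq1$ such that, for all $x\in X$ and $r,s\geq0$,
\[\big|\{y\in X:\dist(x,y)\leq r,\ \hdist(x,y)\leq s\}\big|\leq Z^{s+1}2^{\delta r}.\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:chain}, there is a uniform $c\geq1$ such that each $y$ in this set is the end of a chain of $m=\lfloor c(s+1)\rfloor$ moves from $x$, of total length at most $c(r+1)$. Here we pad shorter chains with trivial moves. Give a chain of total length $\ell$ the weight $2^{-\delta\ell/c}$. By Lemma~\ref{lem:linear}, the single moves from any given point have total weight at most
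\[M=\sum_{j\geq1}\lambda j\,2^{-\delta(j-1)/c}<\infty .\]
Weights multiply under concatenation, so the chains of $m$ moves from $x$ have total weight at most $M^m$. Each $y$ accounts for weight at least $2^{-\delta(r+1)}$. Thus $Z=2^\delta M^c$ works.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wide}]
On the vertices of $T_3^k$, the map $f$ is $L$--Lipschitz and at most $N$--to--one, for some $L,N\geq1$. Take $Z$ from Lemma~\ref{lem:count} with $\delta=1/(4Lk)$, and choose $\epsilon>0$ with $Z^{2\epsilon}\leq2^{1/4}$.

Choose geodesics $\xi_1,\dots,\xi_k:[0,n]\to T_3$ starting at a fixed vertex, independently and uniformly at random, and write $\xi(t)=(\xi_1(t_1),\dots,\xi_k(t_k))$. Let $s,t\in\{0,\dots,n\}^k$ satisfy $s_i=0$ and $t_i=n$, and condition on all $\xi_j$ with $j\neq i$. Then $\xi(s)$ is determined, while $\xi(t)$ is uniformly distributed on a set of at least $2^n$ vertices, all within distance $kn$ of $\xi(s)$. By Lemma~\ref{lem:count},
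\[\mathbb P\Big(\hdist\big(f\xi(s),f\xi(t)\big)\leq2\epsilon n\Big)\leq\frac{NZ^{2\epsilon n+1}2^{\delta Lkn}}{2^n}\leq NZ\,2^{-n/2}.\]
There are at most $(n+1)^{2k}$ pairs $(s,t)$, so for large $n$ some choice of $\xi$ avoids all of these events. Let $C_n$ be its image. Every point of a face is within distance $k$ of a vertex of that face, so $\hat f|_{C_n}$ is $\epsilon$--wide once $n$ is large.
\end{proof}

\section{Proof of Proposition~\ref{prop:flat}}\label{sec:flats}

Throughout this section, $(Y,\frS)$ is an arbitrary HHS and $Q=[0,1]^k$.

\subsection{Functions on a cube}
The following lemma contains all the analysis and topology that we need.

\begin{lem}\label{lem:cube}
Let $\mathcal U$ be a family of Lipschitz functions $Q\to\reals$. Suppose that, for any $s,t$ on opposite faces of $Q$, some $u\in\mathcal U$ has $u(s)\neq u(t)$. Then there are $u_1,\dots,u_k\in\mathcal U$ and $z\in(0,1)^k$ such that $(u_1,\dots,u_k)$ is differentiable at $z$, with invertible derivative.
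\end{lem}

\begin{proof}
The pairs $(s,t)$ on opposite faces form a compact set, and the condition $u(s)\neq u(t)$ is open. So finitely many members of $\mathcal U$ are the components of a map $G:Q\to\reals^N$ that sends opposite faces to disjoint compact sets. Choose a smooth map $\chi:\reals^N\to\reals^k$ whose $i$th component is $0$ on $G(\{t_i=0\})$ and $1$ on $G(\{t_i=1\})$.

The Poincar\'e--Miranda theorem \cite{Kulpa} says that a continuous map $Q\to\reals^k$ has a zero if, for each $i$, its $i$th component is nonpositive on $\{t_i=0\}$ and nonnegative on $\{t_i=1\}$. Applying it to $\chi\circ G-w$ for each $w\in Q$, we see that the image of the Lipschitz map $\chi\circ G$ contains $Q$. By Rademacher's theorem and the area formula \cite[Chapter 3]{EvansGariepy}, $G$ is differentiable almost everywhere and
\[1\leq\operatorname{vol}\big(\chi(G(Q))\big)\leq\int_Q\big|\det\big(D\chi(G(z))\,DG(z)\big)\big|\,dz .\]
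So $DG(z)$ has rank $k$ at some interior point $z$. Select $k$ independent rows.
\end{proof}

\subsection{Separation and coordinates}
Say that $U\in\frS$ \emph{separates} $\{a,x\}$ from $\{b,y\}$ if the geodesics $[a,x]_U$ and $[b,y]_U$ are at distance more than $4E$.

\begin{lem}\label{lem:four}
If $U$ separates $\{a,x\}$ from $\{b,y\}$, and $W$ separates $\{a,b\}$ from $\{x,y\}$, then $U\orth W$.
\end{lem}

\begin{proof}
Suppose that $U=W$. Quadrilaterals are $2E$--slim, so each point of $[a,b]_U$ is within $2E$ of $[a,x]_U$ or of $[b,y]_U$. By connectedness, some point is within $2E$ of both, a contradiction.

If $U,W$ are distinct and not orthogonal, we may assume by symmetry that $W\propnest U$ or $W\transverse U$. One of $[a,x]_U$ and $[b,y]_U$ is at distance more than $E$ from $\rho^W_U$. By \ref{H:bgi}, $\dist_W(a,x)\leq E$ or $\dist_W(b,y)\leq E$. Either inequality contradicts the hypothesis on $W$.
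\end{proof}

When no domain properly nested in $U$ contributes much to $\sigma_U(a,b)$, position between $a$ and $b$ in the direction of $U$ is described by a single number.

\begin{lem}\label{lem:coordinate}
There is a uniform $\kappa$ with the following property. Let $U\in\frS$, $a,b\in Y$ and $e\geq1$ satisfy $\sigma_V(a,b)\leq e$ for all $V\propnest U$, and write $\theta=\theta^U_{a,b}$. Then there is $h:Y\to\reals$, with $0=h(a)\leq h\leq h(b)$, such that for all $x,x',y,y'\in Y$:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{c:lip} $|h(x)-h(y)|\leq\kappa\big(\dist(x,y)+e\big)$;
\item\label{c:theta} $|h(x)-h(y)|\leq\kappa e\big(|\theta(x)-\theta(y)|+1\big)$;
\item\label{c:lower} $\sigma_U\big(\mu(a,b,x),\mu(a,b,y)\big)\leq\kappa\big(|h(x)-h(y)|+e\big)$;
\item\label{c:sep} if $\min\{h(y),h(y')\}-\max\{h(x),h(x')\}>\kappa e$, then $U$ separates $\{x,x'\}$ from $\{y,y'\}$.
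\end{enumerate}
\end{lem}

\begin{proof}
Let $a',b'$ be the gates of $a,b$ in some $F_U^p$. Let $\gamma:\{0,\dots,\ell\}\to Y$ be a hierarchy path from $a'$ to $b'$, and write $\bar x=\mu(a',b',x)$. Let $I$ consist of all the points $\gamma(t)$ and $\bar x$. The projection of $I$ to $\CC W$ is uniformly close to $[a,b]_W$ if $W\nest U$, and is uniformly bounded otherwise. So for $q,q'\in I$ we have $\dist_U(q,q')\approx|\theta(q)-\theta(q')|$, and \eqref{eq:compare} gives $\sigma_V(q,q')\preceq e$ for all $V\propnest U$. By \ref{H:df} and \eqref{eq:links},
\begin{equation}\label{eq:thin}
\dist(q,q')\asymp\sigma_U(q,q')\preceq e\big(|\theta(q)-\theta(q')|+1\big)\qquad\text{for }q,q'\in I.
\end{equation}

Define $h(x)$ to be the least $t$ with $\theta(\gamma(t))\geq\theta(x)$, or $\ell$ if there is no such $t$. Then $h$ is a nondecreasing function of $\theta$, and $0=h(a)\leq h\leq h(b)$. The sequence $\theta\circ\gamma$ runs from $\approx0$ to $\approx\dist_U(a,b)$ in uniformly bounded steps, so $\theta(\gamma(h(x)))\approx\theta(x)$. Since $\gamma$ is a uniform quasigeodesic,
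\[|h(x)-h(y)|\asymp\dist\big(\gamma(h(x)),\gamma(h(y))\big),\]
and \ref{c:theta} follows from \eqref{eq:thin}.

Again by \eqref{eq:thin}, we have $\dist(\gamma(h(x)),\bar x)\preceq e$. This gives \ref{c:lip} and \ref{c:lower}, because \eqref{eq:compare} shows that
\[\sigma_U\big(\mu(a,b,x),\mu(a,b,y)\big)\preceq\dist(\bar x,\bar y)\preceq\dist(x,y).\]

Finally, suppose that \ref{c:theta} holds with constant $\kappa_0$. Under the hypothesis of \ref{c:sep}, monotonicity gives
\[\min\{\theta(y),\theta(y')\}-\max\{\theta(x),\theta(x')\}>\kappa/\kappa_0-1.\]
For large enough uniform $\kappa$, the values of $\theta$ on $[y,y']_U$ therefore exceed those on $[x,x']_U$ by more than $4E$. As $\theta$ is $1$--Lipschitz, \ref{c:sep} follows.
\end{proof}

\subsection{Construction of the flat}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Domains, points of $Y$, functions on $Y$ and the number $e$ will all depend on $n$. We suppress this index, and statements about them are meant for $\omega$--almost every $n$.

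\medskip\noindent\textbf{Coordinates.}
Let $s,t$ lie on opposite faces of $Q$, and put $a=\phi_n(ns)$ and $b=\phi_n(nt)$. Consider the sequences of domains $U$ with $\wlim\sigma_U(a,b)/n>0$. The maximal domain gives one, since $\phi_n$ is $\epsilon$--wide. The \emph{level} of $U$, meaning the length of a longest $\nest$--chain below $U$, is bounded and hence $\omega$--almost everywhere constant. Choose a sequence of least level. Then
\[e=1+\sup_{V\propnest U}\sigma_V(a,b)\ll n,\]
for otherwise domains nearly attaining the supremum would form such a sequence of lower level. Let $h$ be given by Lemma~\ref{lem:coordinate}, and define
\[u_{s,t}:Q\to\reals,\qquad u_{s,t}(w)=\wlim h(\phi_n(nw))/n .\]
By \ref{c:lip}, this function is finite and Lipschitz. It attains its minimum $0$ at $s$ and its maximum at $t$, and the maximum is positive by \ref{c:lower}.

Lemma~\ref{lem:cube} selects $k$ of the functions $u_{s,t}$, forming a map $u=(u_1,\dots,u_k)$, and a point $z\in(0,1)^k$ at which $u$ has an invertible derivative $A$. Let $U_i,a_i,b_i,h_i$ be the data defining $u_i$. From now on, $h=(h_1,\dots,h_k):Y\to\reals^k$, and $e\ll n$ is the largest of the $k$ corresponding values of $e$.

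\medskip\noindent\textbf{The scale.}
Put $\eta_n=\sup_{w\in Q}|h(\phi_n(nw))-nu(w)|$. By \ref{c:lip}, the maps $w\mapsto h(\phi_n(nw))/n$ have a common Lipschitz constant, up to an additive error $O(e/n)$. Testing their convergence on finite nets in $Q$ shows that $\eta_n\ll n$. Set
\[r_n=\sqrt{n(e+\eta_n)}\geq\sqrt n,\qquad\text{so that}\qquad e+\eta_n\ll r_n\ll n .\]
Let $o=\phi_n(nz)$. For each $v\in\reals^k$, differentiability at $z$ gives
\begin{equation}\label{eq:linear}
\wlim\frac{h(\phi_n(nz+r_nv))-h(o)}{r_n}=\wlim\frac{u(z+\frac{r_n}{n}v)-u(z)}{r_n/n}=Av .
\end{equation}
For $J\subseteq\{1,\dots,k\}$, let $\mathbf 1_J\in\reals^k$ be its indicator vector, and put $y_J=\phi_n(nz+r_nA^{-1}\mathbf 1_J)$. Then $\dist(o,y_J)=O(r_n)$ and $\wlim(h(y_J)-h(o))/r_n=\mathbf 1_J$.

\medskip\noindent\textbf{Orthogonality.}
Let $i\neq j$. Since $e\ll r_n$, property \ref{c:sep} shows that $U_i$ separates $\{o,y_{\{j\}}\}$ from $\{y_{\{i\}},y_{\{i,j\}}\}$, and that $U_j$ separates $\{o,y_{\{i\}}\}$ from $\{y_{\{j\}},y_{\{i,j\}}\}$. By Lemma~\ref{lem:four}, $U_i\orth U_j$.

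\medskip\noindent\textbf{The hierarchy box.}
By \ref{H:product}, there is $p\in\bigcap_iP_{U_i}$ with $\pi_W(p)\approx\pi_W(o)$ for all $W$ orthogonal to every $U_i$. Let $a_i',b_i'$ be the gates of $a_i,b_i$ in $F^p_{U_i}$. Let $H$ be the hierarchy box that they determine, and let $a,b$ now denote its corners. We check that the boxes $H$, with basepoints $o$, satisfy \ref{V:long}--\ref{V:near}.

For $V\propnest U_i$, \eqref{eq:compare} gives $\sigma_V(a_i',b_i')\preceq e\ll r_n$. This is \ref{V:thin}.

The derivative of $u_i$ at the interior point $z$ is nonzero, so $u_i(z)$ is neither the minimum nor the maximum of $u_i$. Hence there is $\beta>0$, independent of $n$, with
\begin{equation}\label{eq:middle}
h_i(a_i)+\beta n\leq h_i(o)\leq h_i(b_i)-\beta n .
\end{equation}
The point $a_i'$ and all points of the corresponding face, including $a$, project uniformly close to $\pi_{U_i}(a_i)$ in $\CC U_i$. By \ref{c:theta}, $h_i$ differs from $h_i(a_i)$ by $\preceq e$ at all these points. The same holds with $b$ in place of $a$. Now \eqref{eq:middle} and \ref{c:lip} bound both $\dist(a_i',b_i')$ and the distance from $o$ to each face from below by a positive multiple of $n$. This gives \ref{V:long} and \ref{V:faces}.

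For \ref{V:near}, let $y=y_{\{1,\dots,k\}}$. For each $i$, the estimates just made show that
\[\min\{h_i(b),h_i(y)\}-\max\{h_i(a),h_i(o)\}\geq r_n/2,\]
so $U_i$ separates $\{a,o\}$ from $\{b,y\}$, by \ref{c:sep}. Let $W\in\frS$. If $W$ fails to be orthogonal to some $U_i$, then $[a,b]_W$ comes within $4E$ of $[o,y]_W$, by Lemma~\ref{lem:four}. If $W$ is orthogonal to every $U_i$, then $\pi_W(a)\approx\pi_W(p)\approx\pi_W(o)$. In both cases,
\[\dist_W(o,\mu(a,b,o))\leq\dist_W(o,y)+c\]
for a uniform $c$. By Remark~\ref{rem:gate} and \eqref{eq:compare}, $\dist(o,H)\preceq\dist(o,y)=O(r_n)$, as required.

So the boxes $H$ converge to a standard $k$--flat $\mathbf F\subseteq\mathbf Y$. By Remark~\ref{rem:gate}, its gate $\gate$ is the ultralimit of the maps $\mu(a,b,\cdot)$.

\medskip\noindent\textbf{Conclusion.}
Since $e\ll r_n$, property \ref{c:lip} shows that the maps $(h-h(o))/r_n$ converge to a Lipschitz map $\mathbf h:\mathbf Y\to\reals^k$. For every $x\in Y$, the function $\theta^{U_i}_{a_i,b_i}$ takes uniformly close values at $x$ and at $\mu(a,b,x)$, so $\mathbf h\circ\gate=\mathbf h$ by \ref{c:theta}. Together with \eqref{eq:linear}, this gives
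\[\mathbf h\circ\gate\circ\boldsymbol\phi=A .\]
Thus the Lipschitz map $\gate\circ\boldsymbol\phi:\reals^k\to\mathbf F$ has the Lipschitz left inverse $A^{-1}\circ\mathbf h|_{\mathbf F}$, and is a bilipschitz embedding.

It is onto because this left inverse is injective. Indeed, points $x,x'\in H$ project uniformly close to $[a_i,b_i]_W$ when $W\nest U_i$, and uniformly close to $\pi_W(p)$ when $W$ is nested in no $U_i$. So \ref{H:df}, \eqref{eq:compare} and \ref{c:lower} give
\[\dist(x,x')\preceq\sum_i\sigma_{U_i}\big(\mu(a_i,b_i,x),\mu(a_i,b_i,x')\big)\preceq\sum_i\big(|h_i(x)-h_i(x')|+e\big).\]
Dividing by $r_n$ and passing to the ultralimit shows that $\mathbf h$ is injective on $\mathbf F$.
\end{proof}

\end{document}
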